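\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\I{\mathcal{I}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\fkS{\mathfrak{S}}
\def\iS{\hat{\mathfrak{S}}}
\def\iF{\hat F}
\def\Ffpf{\hat F^{\mathtt{FPF}}}
\def\Sfpf{\hat{\mathfrak{S}}^{\mathtt{FPF}}}
\def\sE{\mathsf{E}}
\def\sN{\mathsf{N}}

\begin{document}

\title{Involution words: product formulas and Schur $P$-positive Stanley symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

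\begin{abstract}
Hamaker, Marberg, and Pawlowski proved that the involution Stanley symmetric function of a weakly dominant involution is the product of a staircase Schur function and an ordinary Stanley symmetric function, provided that the second factor is a polynomial in the odd power sums. We extend this formula to the larger class of peak-nested involutions, and we determine exactly when it holds in that class: the Rothe diagram of the permutation recording the nested cycles must be a skew staircase. The converse comes from a classification of independent interest. A Stanley symmetric function is a polynomial in the odd power sums if and only if it is Schur $P$-positive, and this happens if and only if the Rothe diagram of its index is a skew staircase.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Involution words}

Let $\I_n$ be the set of involutions in $S_n$ and let $s_i=(i,i+1)$. For $y\in\I_n$, put $y\rtimes s_i=ys_i$ if $y$ commutes with $s_i$, and $y\rtimes s_i=s_iys_i$ otherwise. An \emph{involution word} for $y$ is a shortest sequence of simple transpositions carrying $1$ to $y$ under this operation. Such words go back to Richardson and Springer \cite{RiS}. They have a common length $\hat\ell(y)$, and the set $\hat\cR(y)$ of all of them is the union of the sets of reduced words $\cR(w)$ over a finite set $\cA(y)$ of \emph{atoms}.

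The \emph{involution Stanley symmetric function} of $y$ is $\iF_y=\sum_{w\in\cA(y)}F_w$, where $F_w$ is the Stanley symmetric function of $w$. Its coefficient of $x_1x_2\cdots x_{\hat\ell(y)}$ is $|\hat\cR(y)|$. When $y\in\I_{2n}$ is fixed-point-free, starting from $s_1s_3\cdots s_{2n-1}$ in place of $1$ gives a second function $\Ffpf_y$.

Let $\Gamma=\QQ[p_1,p_3,p_5,\dots]$ and $\delta_n=(n-1,\dots,2,1)$. An involution is \emph{weakly dominant} if it has the form $y=(1,b_1)\cdots(k,b_k)$ with all $b_i>k$. Hamaker, Marberg, and Pawlowski \cite[Theorem 3.42]{HMP1} attach a permutation $r(y)$ to such an involution and prove that
\begin{equation}\label{old-eq}
F_{r(y)}\in\Gamma\quad\Longrightarrow\quad \iF_y=s_{\delta_{k+1}}F_{r(y)}\quad\text{and}\quad \Ffpf_y=s_{\delta_k}F_{r(y)},
\end{equation}
the last identity being for fixed-point-free $y$. When $y$ is the longest permutation $w_n\in S_n$, this writes $\iF_{w_n}$ as a product of two staircase Schur functions and so counts the involution words for $w_n$.

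Later work expands every $\iF_y$ and $\Ffpf_y$ into Schur $P$-functions by an algorithm, and decides when there is a single summand \cite{HMP4,HMP5}. Formulas for vexillary involutions and longest elements are now known in all classical types \cite{MP}. To our knowledge, neither the range of \eqref{old-eq} nor the exact meaning of its hypothesis has been determined. These are the subjects of this paper.

\subsection{Nesting permutations}

Write the cycles of $y\in\I_n$ as pairs $(a,b)$ with $a\le b=y(a)$. If $a<b$, the cycle is an \emph{arc} with \emph{left endpoint} $a$ and \emph{right endpoint} $b$. It \emph{encloses} the cycle $(a',b')$ if $a<a'\le b'<b$.

List all cycles $(a_1,b_1),(a_2,b_2),\dots$, including the fixed points, so that $a_1<a_2<\cdots$. The \emph{nesting permutation} $r(y)$ is the permutation whose entries have the same relative order as $b_1,b_2,\dots$. Its inversions record which cycles enclose which. Let $y^\circ$ be the involution obtained by deleting the fixed points of $y$ and then matching the $i$th left endpoint with the $i$th right endpoint for each $i$. It is 321-avoiding, so $\iF_{y^\circ}$ and $\Ffpf_{y^\circ}$ are skew Schur functions \cite[Proposition 3.30]{HMP1}.

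If $y$ is weakly dominant, then $r(y)$ is the permutation in \eqref{old-eq} and $y^\circ$ is $g_k=(1,k+1)\cdots(k,2k)$, for which $\iF_{g_k}=s_{\delta_{k+1}}$ and $\Ffpf_{g_k}=s_{\delta_k}$. Thus the conclusion of \eqref{old-eq} reads $\iF_y=\iF_{y^\circ}F_{r(y)}$, and in this form it makes sense for every involution.

\begin{definition}
An involution is \emph{peak-nested} if, whenever an arc $(a,b)$ encloses another cycle, all left endpoints in the interval $[a,b]$ precede all right endpoints in that interval.
\end{definition}

Weakly dominant involutions are peak-nested, and so are 321-avoiding involutions.

\subsection{Main results}

Call a diagram a \emph{skew staircase} if its rows and columns can be permuted to give a skew shape $\delta_n/\mu$. Write $D(w)$ for the Rothe diagram of $w$.

\begin{theorem}\label{main-thm}
Let $y$ be a peak-nested involution. The following are equivalent:
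\begin{enumerate}
\item[(a)] $\iF_y=\iF_{y^\circ}F_{r(y)}$.
\item[(b)] $F_{r(y)}\in\Gamma$.
\item[(c)] $D(r(y))$ is a skew staircase.
\end{enumerate}
If $y$ is fixed-point-free, they are also equivalent to $\Ffpf_y=\Ffpf_{y^\circ}F_{r(y)}$.
\end{theorem}

When these conditions hold, $\iF_y$ is a product of two skew Schur functions and
\[
|\hat\cR(y)|=\binom{\hat\ell(y)}{\ell(r(y))}\,|\hat\cR(y^\circ)|\,|\cR(r(y))|.
\]

\begin{example}
The involution $y=(1,3)(2,6)(4,9)(5,8)$ is peak-nested, but it is neither weakly dominant nor 321-avoiding. Here $r(y)=[1,2,5,4,3]$ and $y^\circ=(1,3)(2,6)(4,7)(5,8)$. Therefore $\iF_y=s_{\delta_5/(2)}\,s_{\delta_3}$ and $|\hat\cR(y)|=\binom{11}{3}\cdot384\cdot2=126720$.
\end{example}

The equivalence of (b) and (c) is a statement about all permutations.

\begin{theorem}\label{class-thm}
For any permutation $w$, the following are equivalent:
\begin{enumerate}
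\item[(a)] $F_w\in\Gamma$.
\item[(b)] $F_w$ is Schur $P$-positive.
\item[(c)] $D(w)$ is a skew staircase.
\end{enumerate}
\end{theorem}

The implication (c)$\Rightarrow$(b) is due to Ardila and Serrano \cite{AS}; our contribution is (a)$\Rightarrow$(c). DeWitt \cite{DeWitt} classified the skew Schur functions that are single Schur $P$-functions, and we claim no novelty for the special case of Theorem~\ref{class-thm} in which $D(w)$ is a skew shape. Most of the proof is concerned with the other diagrams.

Theorem~\ref{class-thm} shows that the skew staircase examples of \cite[Theorem 3.43]{HMP1} exhaust the hypothesis of \eqref{old-eq}. It also answers \cite[Question 1.5]{HMP1}, which asks when the function $\iF_{y,z}$ of an interval in the involution weak order is Schur $P$-positive, for all intervals having one atom. We do not answer that question for other intervals.

When the product formula fails for a weakly dominant involution, the following takes its place. The case in which $y$ is weakly dominant and $r(y)$ is Grassmannian with descent $k$ is, up to reflection, the formula for I-Grassmannian involutions in \cite{HMP4}.

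\begin{theorem}\label{peak-thm}
Suppose $y$ has $k$ arcs and all its left endpoints precede all its right endpoints. If $F_{r(y)}=\sum_\lambda\alpha_\lambda s_\lambda$, then $\iF_y=\sum_\lambda\alpha_\lambda P_{\delta_{k+1}+\lambda}$.
\end{theorem}

Our proof shows that (a) implies (c) in Theorem~\ref{main-thm} for \emph{every} involution. The reverse implication needs some restriction. For $y=(1,3)(2,6)(5,7)$ the diagram $D(r(y))$ is one cell, but $y$ has $80$ involution words and the product formula would give $96$. We leave open whether our restriction is always necessary.

\begin{question}
Does $\iF_y=\iF_{y^\circ}F_{r(y)}$ imply that $y$ is peak-nested?
\end{question}

\subsection*{Outline}

\begin{itemize}
\item Section~\ref{prelim-sect} collects the known results that we use.
\item Section~\ref{product-sect} proves the product formula and Theorem~\ref{peak-thm}.
\item Section~\ref{class-sect} proves Theorem~\ref{class-thm} and completes the proof of Theorem~\ref{main-thm}.
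\item Appendix~\ref{not-sect} lists our notation.
\end{itemize}

\section{Preliminaries}\label{prelim-sect}

We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. The direct sum of two permutations is $v\times w$, and $1_j$ is the identity of $S_j$. A permutation is \emph{indecomposable} if it is not a direct sum of two smaller ones.

\subsection{Symmetric functions}

Let $\Lambda=\QQ[p_1,p_2,\dots]$ be the ring of symmetric functions, with its coproduct $\Delta$, involution $\omega$, and skewing operators $f^\perp$; see \cite{Mac}. The following are clear from the generators of $\Gamma$.
\begin{enumerate}
\item[($\Gamma1$)] If $f,g\in\Lambda$ are nonzero and $fg\in\Gamma$, then $f,g\in\Gamma$.
\item[($\Gamma2$)] If $f\in\Gamma$, then $\omega f=f$ and $(\mathrm{id}\otimes\omega)\Delta f=\Delta f$. Moreover $h_j^\perp f=e_j^\perp f\in\Gamma$ and $p_{2j}^\perp f=0$ for $j\geq1$, and $f(t,-t,x_3,\dots)=f(x_3,\dots)$.
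\end{enumerate}

\subsection{Diagrams and Stanley symmetric functions}

We follow the conventions of \cite{HMP1}, where references for the facts in the rest of this section can be found unless another source is given. One has $F_{v\times w}=F_vF_w$ and $\omega F_w=F_{w^{-1}}=F_{w_nww_n}$ for $w\in S_n$. Also $\Delta F_w=\sum F_u\otimes F_v$, summed over the length-additive factorizations $w=uv$. In particular, $h_j^\perp F_w$ is the sum of $F_u$ over those factorizations in which $v$ has a decreasing reduced word of length $j$.

We discard the empty rows and columns of a diagram, and we often regard a row as a set of columns. Two diagrams are \emph{equivalent} if they differ by relabeling rows and columns. For entries $a,b$ in the one-line notation of $w$, write $a\succ b$ if $a>b$ and $a$ is to the left of $b$. We identify $D(w)$ with the equivalent diagram $\{(a,b):a\succ b\}$.

For a diagram $D$, let $(z_{ij})$ be a generic matrix with the same row labels as $D$ and with $N$ columns. Consider the span of all products, with one factor for each column $C$ of $D$, of $|C|\times|C|$ minors on the rows in $C$. Let $\chi_N(D)$ be the character of this space, where $z_{ij}$ has weight $x_j$.

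\begin{theorem}[Kra\'skiewicz \cite{Kra}; Reiner and Shimozono \cite{RS}]\label{module-thm}
For all $w$ and $N$ it holds that $F_w(x_1,\dots,x_N)=\chi_N(D(w))$. In particular, $F_w$ depends only on the equivalence class of $D(w)$, and $F_w=s_{\lambda/\mu}$ if this class contains $\lambda/\mu$.
\end{theorem}

\subsection{Schubert polynomials and stabilization}

Let $\partial_i$ be the $i$th divided difference operator and let $\pi_i=\partial_ix_i=1+x_{i+1}\partial_i$. For an interval $I$, let $S_I$ be its symmetric group and let $\pi_I$ be the product of the $\pi_i$ along a reduced word for the longest element of $S_I$. This operator projects onto the polynomials symmetric in the variables indexed by $I$, and it commutes with multiplication by them. It satisfies $\pi_I\pi_i=\pi_I$ when $i,i+1\in I$. One has $\pi_{[N]}f=\partial_{w_N}(x^{\delta_N}f)$ and, by \cite[Lemma 3.38 and Theorem 3.39]{HMP1},
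\begin{equation}\label{stab-eq}
F_w(x_1,\dots,x_N)=\pi_{[N]}\bigl(\fkS_w(x_1,\dots,x_N,0,0,\dots)\bigr),
\end{equation}
where $\fkS_w$ is the Schubert polynomial of $w$.

The double Schubert polynomial is $\fkS_w(x;t)=\sum\fkS_a(x)\fkS_b(-t)$, summed over the length-additive factorizations $w=b^{-1}a$. It equals $\prod_{(i,j)}(x_i-t_j)$, over the cells of the Rothe diagram, when that diagram is the shape of a partition. If $v\in S_p$, then $\fkS_{v\times w}(x;t)=\fkS_v(x;t)\fkS_{1_p\times w}(x;t)$, and each monomial of $\fkS_v$ divides $x^{\delta_p}$. We abbreviate
\[
\sigma_v^m=\fkS_v(x_1,x_2,\dots;-x_{m+1},-x_{m+2},\dots).
\]

\subsection{Involution Schubert polynomials}

Let $\iS_y=\sum_{w\in\cA(y)}\fkS_w$, and define $\Sfpf_y$ similarly. By \cite[Theorem 3.11]{HMP1},
\begin{equation}\label{ascent-eq}
y(i)<y(i+1)\quad\Longrightarrow\quad\partial_i\iS_y=0\quad\text{and}\quad\iS_y=\partial_i\iS_{y\rtimes s_i}.
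\end{equation}
The same holds for $\Sfpf_y$ when $y\in\I_{2n}$ and $i<2n$, while $\partial_i\Sfpf_y=0$ if $y(i)=i+1$ or $i\geq 2n$. Atoms of direct sums are direct sums of atoms, so $\iF_{y\times z}=\iF_y\iF_z$, and likewise for $\Ffpf$.

\begin{theorem}[{\cite[Proposition 3.10 and Theorem 3.27]{HMP1}}]\label{wd-thm}
If $y$ is weakly dominant with $m$ arcs, then $\iS_y=\iS_{g_m}\sigma^m_{r(y)}$. If $y$ is also fixed-point-free, then $\Sfpf_y=\Sfpf_{g_m}\sigma^m_{r(y)}$. Here $\Sfpf_{g_m}=\prod_{i<j\le m}(x_i+x_j)$ and $\iS_{g_m}=x_1\cdots x_m\Sfpf_{g_m}$.
\end{theorem}

\begin{theorem}[{\cite{HMP4,HMP5}}]\label{pos-thm}
The functions $\iF_y$ and $\Ffpf_y$ are Schur $P$-positive, so they lie in $\Gamma$.
\end{theorem}

\section{Product formulas}\label{product-sect}

The proof of \eqref{old-eq} in \cite{HMP1} symmetrizes $\sigma^m_{r(y)}$ in its two sets of variables and notes that the result is symmetric in all variables when $F_{r(y)}\in\Gamma$. We use the same idea. The new point is that the symmetrization can still be carried out when other arcs cross the nested ones from either side.

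\subsection{Divided differences}

\begin{lemma}\label{dd-lem}
Let $G$ be a polynomial.
\begin{enumerate}
\item[(a)] For all $i$ it holds that $\pi_{i+1}\partial_i\partial_{i+1}=\partial_i\partial_{i+1}\pi_i$.
\item[(b)] Let $I=[q+1,N]$ and $i\le q$. If $\partial_i\partial_bG=0$ for all $b\in S_I$, then $\partial_i\pi_IG=0$.
\item[(c)] If $G$ is symmetric in $x_2,\dots,x_{p+1}$ and $g$ is a monomial dividing $x^{\delta_p}$, then
\[
\partial_p\cdots\partial_1\bigl(g(x_2,\dots,x_{p+1})G\bigr)=g(x_1,\dots,x_p)\,\partial_p\cdots\partial_1G.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $x_{i+1}\partial_i=\partial_ix_i-1$ and $\partial_{i+1}^2=0$, the left side is $\partial_{i+1}\partial_i\partial_{i+1}x_i$. Now use the braid relation.

(b) We have $\pi_I=\pi_{[q+2,N]}\pi_{q+1}\cdots\pi_{N-1}$. Substituting $\pi_l=1+x_{l+1}\partial_l$ writes $\pi_{q+1}\cdots\pi_{N-1}$ as a sum of operators $\partial_b$ with $b\in S_I$, multiplied on the left by monomials in $x_{q+2},\dots,x_N$. These monomials and $\pi_{[q+2,N]}$ commute with $\partial_i$.

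(c) The case $p=1$ is trivial. Otherwise write $g(x_2,\dots,x_{p+1})=x_2^e\,g'(x_3,\dots,x_{p+1})$ with $e<p$. Applying $\partial_1$ to its product with $G$ gives
\[
g'(x_3,\dots,x_{p+1})\bigl(x_1^e\,\partial_1G-h_{e-1}(x_1,x_2)\,G\bigr),
\]
and the second factor is symmetric in $x_3,\dots,x_{p+1}$. By induction, $g'$ passes through $\partial_p\cdots\partial_2$ and becomes $g'(x_2,\dots,x_p)$. Finally, $\partial_p\cdots\partial_2(h_{e-1}G)=G\,\partial_p\cdots\partial_2h_{e-1}=0$ because $e-1<p-1$.
\end{proof}

If $a$ has no descent greater than $N-j$, then (b) shows that $\pi_{[j+1,N]}\fkS_{1_j\times a}$ is symmetric in $x_1,\dots,x_N$. It is therefore unchanged by $\pi_{[N]}$, and \eqref{stab-eq} gives
\begin{equation}\label{shift-eq}
\pi_{[j+1,N]}\fkS_{1_j\times a}=F_a(x_1,\dots,x_N).
\end{equation}

\subsection{Blocks}

Fix $k\geq1$, an involution $z\in\I_n$ whose last $c$ positions are right endpoints, and an involution $z'\in\I_{n'}$ whose first $c'$ positions are left endpoints. We allow $n$ or $n'$ to be zero. Let $u\in S_l$, where $l\geq k$, have no descent greater than $k$, and assume that $l=k$ unless $n'=0$. Take six consecutive intervals of sizes
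\[
n-c,\qquad k,\qquad c',\qquad c,\qquad l,\qquad n'-c'.
\]
Place $z$ on the first and fourth intervals and $z'$ on the third and sixth. Match the $i$th position of the second interval with the $u(i)$th position of the fifth, and fix the remaining positions of the fifth. Call the resulting involution $y[u]$.

\begin{proposition}\label{block-prop}
Suppose a finite linear combination $f=\sum_u\beta_uF_u$, over permutations $u$ as above, lies in $\Gamma$. Then $\sum_u\beta_u\iF_{y[u]}=f\,\iF_{y[1]}$. The same holds for $\Ffpf$ if all the $y[u]$ are fixed-point-free.
\end{proposition}

\begin{proof}
Adding a fixed point at either end does not change $\iF$, so assume $n=2j$ and $n'=2j'$. Put $p=j+k$ and $m=p+c'$, and let $N$ be large. We write the proof for $\iF$; it applies word for word to $\Ffpf$.

We begin with an observation. If $i\in[n-1]\setminus\{n-c\}$ is an ascent of $z$, then the last $c$ positions of $z\rtimes s_i$ are still right endpoints. If there is no such ascent, then $z=w_n$. Indeed, the $c$ largest values occur in the first $n-c$ positions, hence in the first $c$ in decreasing order, so the last $c$ values are $c,\dots,1$. The mirror image of this observation applies to $z'$.

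\medskip\noindent\emph{Step 1.} For a permutation $v$, let $y_v$ be the involution given by our construction with $z$ empty, $k$ replaced by $p$, and $u$ replaced by $v$. We claim that
\begin{equation}\label{tail-eq}
\iS_{y_v}=\sigma_v^m\,\iS_{y_1}.
\end{equation}
If $n'=0$, this is Theorem~\ref{wd-thm}. Let $n'>0$, so that $v\in S_p$. If $z'=w_{2j'}$ and $c'=j'$, then $y_v$ is weakly dominant with nesting permutation $v\times w_{j'}$, and \eqref{tail-eq} again follows from Theorem~\ref{wd-thm}.

If $z'=w_{2j'}$ and $c'<j'$, then position $m+p+1$ of $y_v$ is a left endpoint. Moving it left past the $p$ right endpoints before it increases $c'$ by one. By \eqref{ascent-eq}, we recover $\iS_{y_v}$ from the new polynomial by applying $\partial_{m+p}\cdots\partial_{m+1}$. The new polynomial for $v=1$ is symmetric in $x_{m+2},\dots,x_{m+p+1}$, so Lemma~\ref{dd-lem}(c) gives \eqref{tail-eq} by downward induction on $c'$.

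Any other $z'$ can be raised to $w_{2j'}$ through ascents different from $c'$. The corresponding divided differences involve only variables indexed by $[p+1,m]$ or by $[m+p+1,N]$. They commute with $\sigma^m_v$, which proves the claim.

\medskip\noindent\emph{Step 2.} Let $\Pi=\pi_{[j+1,m]}\pi_{[m+j+1,N]}$. For $f\in\Lambda$, let $\tilde f$ be $(\mathrm{id}\otimes\omega)\Delta f$, evaluated with $x_1,\dots,x_m$ in the first factor and $x_{m+1},\dots,x_N$ in the second. We claim that there is a polynomial $E$, independent of $u$, with
\begin{equation}\label{sym-eq}
\Pi\,\iS_{y_{w_j\times u}}=E\,\tilde F_u.
\end{equation}
Put $G=\pi_{[p+1,m]}\pi_{[m+p+1,N]}\iS_{y_1}$. If $b$ permutes $[p+1,m]$ or $[m+p+1,N]$, then $\partial_b\iS_{y_1}$ is zero or is the polynomial $\iS_{y_1}$ for another choice of $z'$ with the same $c'$. Every such polynomial is symmetric in the variables indexed by $[p+1]\cap[m]$, and in those indexed by $[m+1,m+p+1]$. By Lemma~\ref{dd-lem}(b), $G$ is symmetric in $x_1,\dots,x_m$ and in $x_{m+1},\dots,x_N$.

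By \eqref{tail-eq}, the left side of \eqref{sym-eq} equals $\Pi(\sigma^m_{w_j}\sigma^m_{1_j\times u}G)$. To see this for $n'>0$, note that the two operators defining $G$ are absorbed by $\Pi$ and commute with both factors $\sigma^m$. For $n'=0$ we simply have $G=\iS_{y_1}$. Now $E=\sigma^m_{w_j}G$ commutes with $\Pi$, and \eqref{shift-eq} gives
\[
\Pi\,\sigma^m_{1_j\times u}=\sum_{u=b^{-1}a}F_a(x_1,\dots,x_m)F_b(x_{m+1},\dots,x_N)=\tilde F_u,
\]
where the sum is over length-additive factorizations. This proves \eqref{sym-eq}.

\medskip\noindent\emph{Step 3.} Raise $z$ to $w_{2j}$ through ascents different from $n-c$. This uses divided differences within the first and fourth intervals. Then, while $c<j$, move the last position $t$ of the first interval, which is a right endpoint, past the $k+c'$ left endpoints after it. This increases $c$ by one and uses the operator $\partial_t\partial_{t+1}\cdots\partial_{t+k+c'-1}$. The process ends at $y_{w_j\times u}$. Thus $\iS_{y[u]}=\Omega\,\iS_{y_{w_j\times u}}$ for a product $\Omega$ of divided differences in $x_1,\dots,x_{m+j}$ that does not depend on $u$.

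The operator $\Omega$ commutes with $\pi_{[m+j+1,N]}$. By Lemma~\ref{dd-lem}(a), $\Omega\,\pi_{[j+1,m]}=\pi_I\,\Omega$, where $I$ is the union of the second and third intervals of $y[u]$. Hence $\pi_{[N]}\Omega=\pi_{[N]}\Omega\,\Pi$, and \eqref{stab-eq} and \eqref{sym-eq} give
\[
\iF_{y[u]}(x_1,\dots,x_N)=\pi_{[N]}\Omega\bigl(E\,\tilde F_u\bigr).
\]
Sum this with coefficients $\beta_u$. By ($\Gamma2$), $\tilde f=f(x_1,\dots,x_N)$, which commutes with $\pi_{[N]}\Omega$. The result is therefore $f\cdot\pi_{[N]}\Omega E$, and the second factor is $\iF_{y[1]}(x_1,\dots,x_N)$. Since $N$ is arbitrarily large, the proposition follows.
\end{proof}

\subsection{Involutions with one peak}

A \emph{peak} of an involution is a left endpoint followed by a right endpoint with only fixed points between them. An involution with one peak may have fixed points on both sides of it, a case that Proposition~\ref{block-prop} does not reach.

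\begin{proof}[Proof of Theorem~\ref{peak-thm}]
Assume $k\geq1$, let $N$ be the last left endpoint of $y$, and put $d=N-k$. By adding fixed points on the left, we may take $N$ as large as we like. Slide the $d$ fixed points in $[N]$ to the positions $k+1,\dots,N$ to get a weakly dominant involution $\bar y$. Each step is an ascent of both the involution and its nesting permutation. So there is $a\in S_N$ with $\iS_y=\partial_a\iS_{\bar y}$ and $\fkS_{r(y)}=\partial_a\fkS_{r(\bar y)}$.

Let $u$ be the permutation with no descent greater than $k$ such that $r(\bar y)(i)=d+u(i)$ for $i\in[k]$. Then
\[
\fkS_{r(\bar y)}(x;t_1,\dots,t_d,0,0,\dots)=\fkS_u(x_1,\dots,x_k)\prod_{i\le k,\ l\le d}(x_i-t_l).
\]
Indeed, both Rothe diagrams are shapes of partitions when $u(1)>\dots>u(k)$, and the general case follows by applying operators $\partial_i$ with $i<k$. By Theorem~\ref{wd-thm} and \eqref{stab-eq}, the restrictions of $F_{r(y)}$ and $\iF_y$ to $N$ variables are therefore $\pi_{[N]}\partial_a(H\fkS_u)$ for
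\[
H=(x_1\cdots x_k)^d\qquad\text{and}\qquad H=\iS_{g_k}\prod_{i\le k<l\le N}(x_i+x_l),
\]
respectively. Both choices of $H$ are invariant under $S_k\times S_d$.

Since $\partial_{w_N}(f\cdot\partial_ig)=\partial_{w_N}(\partial_if\cdot g)$ for $i<N$, we have $\pi_{[N]}\partial_a(H\fkS_u)=\partial_{w_N}(\theta H\fkS_u)$ with $\theta=\partial_{a^{-1}}x^{\delta_N}$. This $\theta$ is a Schubert polynomial for $S_N$, so its degree in $x_{k+1},\dots,x_N$ is at most $\binom d2$. Hence $\partial_{w_k\times w_d}(\theta\fkS_u)$ is a symmetric polynomial in $x_1,\dots,x_k$ alone, say $\sum_\lambda\beta_\lambda s_\lambda(x_1,\dots,x_k)$. It follows that
\[
\pi_{[N]}\partial_a(H\fkS_u)=\sum_\lambda\beta_\lambda\sum_{w\in S_N/(S_k\times S_d)}w\left(\frac{H\,s_\lambda(x_1,\dots,x_k)}{\prod_{i\le k<l\le N}(x_i-x_l)}\right).
\]
By the symmetrization formulas for Schur functions and Schur $P$-functions \cite[\S I.3, \S III.2, \S III.8]{Mac}, the inner sum is $s_\lambda(x_1,\dots,x_N)$ for the first choice of $H$ and $P_{\delta_{k+1}+\lambda}(x_1,\dots,x_N)$ for the second. Thus $\beta_\lambda=\alpha_\lambda$ for large $N$, only partitions with at most $k$ parts occur, and the theorem follows.
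\end{proof}

\begin{corollary}\label{peak-cor}
If $y$ has one peak and $F_{r(y)}\in\Gamma$, then $\iF_y=\iF_{y^\circ}F_{r(y)}$.
\end{corollary}

\begin{proof}
Take $z$ and $z'$ empty, and let $u_\lambda$ be the Grassmannian permutation of shape $\lambda$ with no descent other than $k$. Theorem~\ref{peak-thm} gives $\iF_y=\sum_\lambda\alpha_\lambda\iF_{y[u_\lambda]}$. Now apply Proposition~\ref{block-prop}.
\end{proof}

\subsection{Peak-nested involutions}

\begin{theorem}\label{suff-thm}
If $y$ is peak-nested and $F_{r(y)}\in\Gamma$, then $\iF_y=\iF_{y^\circ}F_{r(y)}$. If $y$ is also fixed-point-free, then $\Ffpf_y=\Ffpf_{y^\circ}F_{r(y)}$.
\end{theorem}

\begin{proof}
We use induction on $\ell(r(y))$. If $r(y)=1$, then $y$ differs from $y^\circ$ only by fixed points lying under no arc, and there is nothing to prove. Otherwise write $r(y)=u'\times u\times u''$ with $u\neq1$ indecomposable. Call the cycles corresponding to the three summands \emph{earlier}, \emph{inner}, and \emph{later}. By ($\Gamma1$), both $F_u$ and $F_{u'}F_{u''}$ lie in $\Gamma$.

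Form $y'$ by deleting the inner fixed points and rematching the inner arcs so that none encloses another. Then $y'$ is peak-nested, $(y')^\circ=y^\circ$, and $F_{r(y')}=F_{u'}F_{u''}$. So it suffices to show that $\iF_y=F_u\iF_{y'}$, and likewise for $\Ffpf$. For this we may assume that $y$ is indecomposable.

Consider the inner arcs that are enclosed by no other arc, in order from left to right. Since $u$ is indecomposable, each encloses a cycle and consecutive ones overlap. Each contains exactly one peak, and the overlap of two consecutive ones contains a peak. Hence they all contain the same peak. In the interval $J$ that they cover, all left endpoints therefore precede all right endpoints.

Let $C$ be the set of positions in $J$ belonging to earlier cycles and $C'$ the set belonging to later cycles. The set $C$ consists of right endpoints and $C'$ of left endpoints. Reading $J$ from left to right and ignoring fixed points, we see the inner left endpoints, then $C'$, then $C$, then the inner right endpoints. Every inner fixed point comes before all of $C'$ and after all of $C$. Since $y$ is indecomposable, there are no earlier cycles if $C$ is empty and no later cycles if $C'$ is empty. This leaves four cases.

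If there are no inner fixed points, then $y=y[u]$ with $u\in S_k$, and Proposition~\ref{block-prop} applies. This case includes all fixed-point-free $y$. Otherwise $C$ or $C'$ is empty. If only $C'$ is empty, then $y=y[u]$ with $n'=0$, and the same proposition applies. If only $C$ is empty, apply the previous case to the mirror image of $y$. Reflection preserves the nesting relation, and hence $F_u$ by Theorem~\ref{module-thm}. It acts on $\iF_y$ and $\iF_{y'}$ by $\omega$, which fixes $F_u$. Finally, if both sets are empty, use Corollary~\ref{peak-cor}.
\end{proof}

\section{Stanley symmetric functions in $\Gamma$}\label{class-sect}

We prove Theorem~\ref{class-thm} by induction. Removing one cell from every column of $D(w)$, or one from every row, preserves membership in $\Gamma$. We describe the diagrams for which both operations give skew staircases, and then rule out those that are not skew staircases themselves. The first operation is the one behind Stanley's extremal term of $F_w$ \cite{Stan}. Our use of intersection sizes is modeled on the overlap numbers for skew shapes in \cite{RSW}.

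\subsection{Bands}

A \emph{band} is a diagram with rows $R_i=[i,m_i]$ for $i\in[p]$, where $i\le m_i$ and $m_1\le\dots\le m_p=p$. Reversing the columns of $\delta_{p+1}/\mu$ shows that the skew staircases are the diagrams equivalent to bands. A disjoint union of bands is equivalent to a band.

A row of a diagram is \emph{maximal} if no other row properly contains it. A \emph{maximal rectangle} is a nonempty subset of the diagram of the form $I\times J$ that is maximal under inclusion. A diagram is \emph{connected} if its cells are linked through common rows and columns.

\begin{lemma}\label{band-lem}
A band has the following properties.
\begin{enumerate}
\item[(a)] Its rows are distinct, and it has as many rows as columns. Each connected component has exactly one row of size one. This row consists of the last column of the component, which lies in only one maximal row.
\item[(b)] Its maximal rectangles are the sets $[i,j]\times[j,m_i]$ with $R_i$ maximal and $j\in R_i$.
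\item[(c)] Let $R_i$ and $R_{i'}$, with $i<i'$, be consecutive maximal rows of one component. Then $R_i\cap R_{i'}$ is nonempty and lies in no third maximal row. It is contained in $R_{i+1}$ but not in $R_{i'+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The row $R_i$ is maximal exactly when $i=1$ or $m_{i-1}<m_i$. A component ends at $i$ exactly when $m_i=i$. If $i\le j$, then $R_i\cap R_j=[j,m_i]$. All three parts follow directly.
\end{proof}

\subsection{Bubble sorting}

Write $w\in S_n$ in one-line notation as $a_1B_1a_2B_2\cdots a_rB_r$, where $a_1<\dots<a_r$ are its left-to-right maxima. Define
\[
Uw=B_1a_1B_2a_2\cdots B_ra_r\qquad\text{and}\qquad Vw=w_n\,U(w_nww_n)\,w_n.
\]
Conjugation by $w_n$ transposes $D(w)$ up to equivalence and applies $\omega$ to $F_w$. So the next lemma has a dual version for $V$, with rows and columns exchanged and with $e_j$ in place of $h_j$.

\begin{lemma}\label{sort-lem}
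Suppose $D=D(w)$ has $k$ columns, and let $A=D(Uw)$.
\begin{enumerate}
\item[(a)] It holds that $h_k^\perp F_w=F_{Uw}$ and $h_j^\perp F_w=0$ for $j>k$.
\item[(b)] If a nonempty set of columns lies in exactly $t$ rows of $D$, then it lies in exactly $\max(t-1,0)$ rows of $A$. Hence the maximal rectangles of $A$ correspond to those of $D$ with at least two rows; they have the same columns and one row fewer.
\item[(c)] Let $w\neq1$ be indecomposable. Then $D$ is connected and has one more row than $A$. Its distinct maximal rows can be listed as $M_1,\dots,M_s$ so that those containing any given column are consecutive. The \emph{separators} $M_t\cap M_{t+1}$ are nonempty and form a submultiset of the rows of $A$. Deleting them from $A$ and adding $M_1,\dots,M_s$ gives the multiset of rows of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The terms of $h_j^\perp F_w$ arise by swapping $j$ adjacent descents of $w$ at increasing positions. Each entry moves left at most once, and left-to-right maxima do not move left. So $j\le k$, and for $j=k$ the result must be $Uw$.

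(b) We get $A$ from $D$ by deleting the cells $(a_i,b)$ with $b$ in $B_i$. Suppose a set of columns lies in some row, and its leftmost entry is in $B_i$. Then it lies in the row of $a_i$, and this is the only one of its rows in which it loses a cell. For the second claim, note that $J$ is the column set of a maximal rectangle exactly when $J$ lies in some row and every larger set lies in fewer rows.

(c) Let $L_i$ be the row of $a_i$. Every row lies in some $L_i$, and the $L_i$ containing a given column are consecutive. Passing to $A$ replaces $L_i$ by $L_i\cap L_{i+1}$ for $i<r$, erases $L_r$, and changes no other row. These intersections and $L_r$ are nonempty since $w$ is indecomposable. Thus the sequence $L_1,\dots,L_r$ has all the stated properties except that some term may be contained in another. Such a term is contained in a neighboring term. Deleting it removes one copy of that set from the sequence and one from the list of consecutive intersections. Repeating this gives $M_1,\dots,M_s$.
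\end{proof}

We will need to exclude one configuration. The next two lemmas do this.

\begin{lemma}\label{pattern-lem}
Suppose that, on four columns $x,q_0,q_1,q_2$, four rows $b,a,c,e$ of $D(w)$ restrict to
\[
\{x,q_0,q_1\},\qquad\{q_0,q_1,q_2\},\qquad\{q_1,q_2\},\qquad\{q_0\},
\]
respectively. Assume that row $b$ and column $q_0$ have no further cells. Then column $x$ has one cell, and row $e$ is contained in row $b$.
\end{lemma}

\begin{proof}
The relation $\succ$ is the intersection of two linear orders $<_1$ and $<_2$ on the entries of $w$. Since $c\not\succ x$ and $b\not\succ q_2$, we have $x\le c$ in one order and $q_2\le b$ in one order. These orders differ, because $b\succ x$ and $c\succ q_2$. Say $x\le_1c$ and $q_2\le_2b$.

In the same way, $q_0\le c$ in one order and $q_2\le e$ in the other. If $q_0\le_2c$, then $q_0<_2b$, which contradicts $b\succ q_0$. So $q_0\le_1c$. Now $a<_2q_2\le_2b<_2x$ and $a\not\succ x$ give $x\le_1a<_1q_0$. Similarly, $e<_1q_0\le_1c<_1q_1$ and $e\not\succ q_1$ give $b<_2q_1\le_2e$.

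Since $e\not\succ x$, either $x\le_1e$ or $x\le_2e$. In the first case $b\succ e$, so $e\in\{x,q_0,q_1\}$. Here $e\ne q_0$, and $e=q_1$ would give $c\succ q_0$. In the second case $x\succ q_0$, so $x\in\{a,b,e\}$. Here $x\neq b$, and $x=a$ would give $b\succ q_2$. Thus $x=e$ in both cases. Therefore $b\succ e$, so row $b$ contains row $e$. Also, any row containing $x$ contains $q_0$, so it must be $b$.
\end{proof}

\begin{lemma}\label{small-lem}
Suppose $D(w)$ has exactly one column of size one and exactly one of size two, that these two share no row, and that there is some larger column. Then $F_w\notin\Gamma$.
\end{lemma}

\begin{proof}
Let $N\geq3$ be the largest column size, and let $D_M$ consist of the columns of size at most $M$. Suppose $F_w\in\Gamma$. Since $\chi_{N-2}(D_N)=0$, Theorem~\ref{module-thm} and ($\Gamma2$) show that $x_1+x_2$ divides $\chi_N(D_N)$.

In a matrix with $M$ columns there is only one maximal minor on a given set of $M$ rows. So $\chi_M(D_M)$ is a power of $x_1\cdots x_M$ times $\chi_M(D_{M-1})$. Setting $x_M=0$ in the latter gives $\chi_{M-1}(D_{M-1})$. Descending from $M=N$, we find that $x_1+x_2$ divides $\chi_3(D_2)$. But $\chi_3(D_2)=(x_1+x_2+x_3)(x_1x_2+x_1x_3+x_2x_3)$, a contradiction.
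\end{proof}

\subsection{Chains}

A \emph{piece} is a diagram with columns $0,1,\dots,p$ and rows $[j-1,m_j]$ for $j\in[p]$, where $p\geq1$ and the rows $[j,m_j]$ form a connected band. Its \emph{end columns} are $0$ and $p$. A \emph{chain} is a diagram whose rows are divided into a sequence of pieces and one extra row of size one, as follows. Consecutive pieces share exactly one column, which is an end column of both, and other pairs of pieces share none. The extra cell lies in an end column of the first piece that belongs to no other piece.

\begin{proposition}\label{chain-prop}
Let $w$ be indecomposable with $\ell(w)\geq2$ and $F_w\in\Gamma$. If $D(Uw)$ and $D(Vw)$ are skew staircases, then $D(w)$ is a chain.
\end{proposition}

\begin{proof}
Write $D=D(w)$, $A=D(Uw)$, and $B=D(Vw)$. By ($\Gamma2$) and Lemma~\ref{sort-lem}(a), $D$ has the same number $k\geq2$ of rows and columns. Then $B$ has $k-1$ columns, hence $k-1$ rows, so exactly one row of $D$ has size one. Number the columns of $A$ so that $A$ is a band. Number the other rows $\rho_1,\dots,\rho_{k-1}$ of $D$ so that $B$ is a band.

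By the dual of Lemma~\ref{sort-lem}(b), every nonempty intersection of rows loses exactly one element in passing from $D$ to $B$. Thus the rows of $D$ are distinct, and the maximal rows of $D$ and $B$ have the same indices. The separators of Lemma~\ref{sort-lem}(c) are distinct rows of $A$.

For a maximal row $M=\rho_i$ with $|M|\geq3$, let $K(M)=\rho_i\cap\rho_{i+1}$, so that $|K(M)|=|M|-1$. By Lemma~\ref{band-lem}(b) for $B$, these are the column sets of the maximal rectangles of $D$ with two rows and at least two columns. By Lemma~\ref{sort-lem}(b), $M\mapsto K(M)$ is therefore a bijection onto the maximal rows of $A$ of size at least two.

\medskip\noindent\emph{Step 1: runs.} Cut the list of maximal rows of $D$ at every separator of size one, and call the resulting segments \emph{runs}. Two consecutive maximal rows in a component of $B$ are adjacent in the list. Indeed, any row listed between them would contain their intersection, contrary to Lemma~\ref{band-lem}(c). So each run consists of the maximal rows of one component of $B$, in increasing or decreasing order.

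A run is either one row of size two, which is a piece, or it consists of rows of size at least three. Consider a run of the second kind, and relabel it $M_1,\dots,M_q$ in the order of $B$. Put $K_t=K(M_t)$ and $M_t=K_t\sqcup\{\xi_t\}$, and let $S_t=M_t\cap M_{t+1}$. By Lemma~\ref{band-lem}(c) for $B$, the set $S_t$ is contained in $K_t$ but not in $K_{t+1}$. Hence
\begin{equation}\label{sep-eq}
S_t=(K_t\cap K_{t+1})\sqcup\{\xi_{t+1}\}\subseteq K_t.
\end{equation}
Since $|S_t|\geq2$, the $K_t$ lie in one component of $A$.

Let $K(M)$ and $K(M')$ be consecutive maximal rows of that component. Their intersection lies in every separator between $M$ and $M'$. By Lemma~\ref{band-lem}(a), none of these separators has size one, so $M$ and $M'$ are in the same run. By \eqref{sep-eq} and Lemma~\ref{band-lem}(c), they are adjacent in it. Thus $K_1,\dots,K_q$ are all the maximal rows of the component, in increasing or decreasing order. Label its columns $1,\dots,p$ and its rows $[j,m_j]$. The column $\xi_1$ is not in $K_1$, and by \eqref{sep-eq} it is in no later $M_t$. So $\xi_1\notin[p]$.

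\medskip\noindent\emph{Step 2: the order is not decreasing.} Suppose $q\geq2$ and the order is decreasing. Then $K_t\cap K_{t+1}$ is an initial segment of $K_t$. Since $S_t$ is a row of $A$, equation \eqref{sep-eq} forces $S_t=K_t$ and $K_t\cap K_{t+1}=K_t\setminus\{\max K_t\}$. Only two rows of $D$ contain $K_t$, so if $M_t=\rho_i$ then $M_{t+1}=\rho_{i+1}$.

We claim that $|K_t|=2$ for $t<q$. If not, take the least $t<q$ with $|K_t|\geq3$, and write $M_t=\rho_i$. The sets $K_t\setminus\{\min K_t\}$ and $K_t\setminus\{\max K_t\}$ are column sets of maximal rectangles of $A$, hence of $D$, and they have size at least two. The row sets of these rectangles of $D$ are also row sets of maximal rectangles of $B$. So they are intervals containing $i$ and $i+1$, and neither contains the other. One of them must contain $i-1$. Then $\rho_{i-1}$ shares at least two columns with $K_t$, so $t>1$ and $\rho_{i-1}=M_{t-1}$. This gives $|K_{t-1}\cap K_t|\geq2$, and so $|K_{t-1}|\geq3$, contradicting the choice of $t$.

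Consequently $K_q=[1,d]$ for some $d\geq2$, and $K_{q-1},\dots,K_1$ are $\{d,d+1\},\dots,\{p-1,p\}$. Also $M_{t+1}=K_t\cup K_{t+1}$. We apply Lemma~\ref{pattern-lem} with $(x,q_0,q_1,q_2)=(\xi_1,p,p-1,p-2)$, taking $b=M_1$ and $a=M_2$. If $q\geq3$, take $c=M_3$. If $q=2$, take $c=[d-1,d]$, which is a row of $A$ and not a separator, hence a row of $D$. Column $p$ has two cells in $A$, so it lies in exactly one row $e$ of $D$ besides $a$ and $b$. The set $\{p-1,p\}$ lies in one row of $A$, while $\{p-2,p\}$ and $\{\xi_1,p\}$ lie in none. By Lemma~\ref{sort-lem}(b), $e$ contains none of $p-1$, $p-2$, and $\xi_1$. So the hypotheses of Lemma~\ref{pattern-lem} hold.

It follows that column $\xi_1$ has one cell and that $e$ is not maximal. Hence neither $\{\xi_1\}$ nor $\{p\}$ is a separator, and there is no other run. The columns of $D$ are therefore $\xi_1,1,\dots,p$. Column $1$ has two cells, and columns $2,\dots,p$ have at least three, by Lemma~\ref{sort-lem}(b). Since $p\geq3$, column $1$ does not meet $b=\{\xi_1,p-1,p\}$. This contradicts Lemma~\ref{small-lem}.

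\medskip\noindent\emph{Step 3: assembling the chain.} We now know that the order is increasing. If $K_{t+1}=[i,m_i]$, then \eqref{sep-eq} gives $\xi_{t+1}=i-1$ and $S_t=[i-1,m_{i-1}]$. Give $\xi_1$ the label $0$. Deleting the $S_t$ from the rows $[j,m_j]$ with $j<p$ and adding the $M_t$ produces the rows $[j-1,m_j]$ for $j\in[p]$. These form a piece.

By Lemma~\ref{sort-lem}(c), the rows of $D$ are those of these pieces, one piece for each run, together with the rows of $A$ of size one that are not separators. There is exactly one row of the latter kind. Consecutive pieces share one separator of size one. No other pieces share a column, since the separators are distinct. Finally, a row of $A$ of size one cannot be among the columns $1,\dots,p-1$ of a piece. So the shared columns are end columns, and the extra cell lies in an unshared end column of the first or last piece. Thus $D$ is a chain.
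\end{proof}

\subsection{Rim hooks}

\begin{proposition}\label{rim-prop}
If $D(w)$ is a chain and $F_w\in\Gamma$, then $D(w)$ is a skew staircase.
\end{proposition}

\begin{proof}
Put the extra cell at the bottom left, and stack the pieces above it in order. Each piece is entered through one end column, which we draw as its leftmost column. If it is entered through column $p$, draw its columns in the order $p,\dots,0$ and its rows in the order $p,\dots,1$ from the bottom. Call such a piece \emph{regular}; we include all pieces with $p=1$ here. Otherwise draw its columns and rows in increasing order, and call it \emph{irregular}. The result is a connected skew shape $\lambda/\mu$ in English notation, with $k$ rows and $k$ columns for some $k$.

Read the boundary of $\lambda$ from southwest to northeast as a word of length $2k$ in east steps $\sE$ and north steps $\sN$. The extra cell contributes $\sE\sN$, and a regular piece contributes $(\sE\sN)^p$. An irregular piece contributes
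\[
\sE^{m_1}\sN\,\sE^{m_2-m_1}\sN\cdots\sE^{m_p-m_{p-1}}\sN,
\]
which has length $2p$, begins with $\sE\sE$, and ends with $\sN\sN$. If all pieces are regular, then $\lambda=\delta_{k+1}$ and we are done. Suppose some piece is irregular.

The rim hooks of $\lambda$ correspond to pairs of positions $a<b$ holding $\sE$ and $\sN$, and have size $b-a$. They all lie in $\lambda/\mu$, since this shape is connected. Among the pairs with $a$ and $b$ both odd, the unique longest has $a=1$ and has $b$ at the second to last letter of the last irregular piece. Among the pairs with $a$ and $b$ both even, the unique longest has $a$ at the second letter of the first irregular piece and has $b=2k$. Let $D'$ and $D''$ be the shapes left by removing these two hooks, and let $2j$ be the larger of their sizes. By the Murnaghan--Nakayama rule, $p_{2j}^\perp s_{\lambda/\mu}$ is $\pm s_{D'}$, $\pm s_{D''}$, or $\pm s_{D'}\pm s_{D''}$.

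Define the \emph{interior} of a piece to be the set of its cells whose southeast diagonal neighbor lies in the shape. A piece has a $2\times2$ square in each pair of consecutive rows, and in each pair of consecutive columns other than $\{0,1\}$. No such square meets two pieces. So the interior occupies $p-1$ rows, namely all but the bottom one, and $p-1$ columns, not including the rightmost.

The shape $D'$ consists of the interiors of the pieces up to and including the last irregular one, the top right cell of that piece, and all later pieces. It has one more column than it has rows. The shape $D''$ consists of everything before the first irregular piece, the first two cells in the bottom row of that piece, and the interiors of that piece and all later ones. It has one more row than it has columns.

A skew Schur function determines the numbers of nonempty columns and rows of its shape, as the largest $i$ for which $h_i^\perp$ and $e_i^\perp$ do not annihilate it. So $s_{D'}$ and $s_{D''}$ are distinct, nonzero, and Schur positive. Therefore $p_{2j}^\perp F_w\neq0$, contradicting ($\Gamma2$).
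\end{proof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{class-thm}]
The implication (c)$\Rightarrow$(b) follows from Theorem~\ref{module-thm} and the Schur $P$-positivity of $s_{\delta_n/\mu}$ \cite{AS}, and (b)$\Rightarrow$(a) is clear. We prove (a)$\Rightarrow$(c) by induction on $\ell(w)$, the cases with $\ell(w)\le1$ being trivial.

By ($\Gamma1$), we may assume that $w$ is indecomposable. By ($\Gamma2$) and Lemma~\ref{sort-lem}(a), both $F_{Uw}$ and $F_{Vw}$ lie in $\Gamma$. So $D(Uw)$ and $D(Vw)$ are skew staircases by induction. Propositions~\ref{chain-prop} and \ref{rim-prop} now show that $D(w)$ is a skew staircase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Theorem~\ref{pos-thm} and ($\Gamma1$), each of the two product formulas implies (b), for any involution $y$ for which it is defined. Theorem~\ref{suff-thm} gives the converse when $y$ is peak-nested. Theorem~\ref{class-thm} shows that (b) and (c) are equivalent.
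\end{proof}

\begin{remark}
The same argument shows that any Stanley symmetric function dividing some $\iF_y$ or $\Ffpf_y$ in $\Lambda$ has the form $s_{\delta_n/\mu}$. In this sense, skew staircases are the only shapes that can occur in a product formula of the kind considered here.
\end{remark}

\appendix
\section{Index of notation}\label{not-sect}

\begin{center}
\begin{tabular}{l|l}
Symbol & Meaning\\\hline
$w_n$, $g_k$ & The longest element of $S_n$; the involution $(1,k+1)\cdots(k,2k)$\\
$r(y)$, $y^\circ$ & The nesting permutation of $y$; the involution $y$ with its nestings removed\\
$y[u]$ & An involution with a block of nested cycles of pattern $u$\\
$\Gamma$ & The ring $\QQ[p_1,p_3,p_5,\dots]$\\
$D(w)$, $\succ$ & The Rothe diagram of $w$; the inversion relation on the entries of $w$\\
$\chi_N(D)$ & The character of the span of the products of minors given by $D$\\
$\pi_I$ & The isobaric divided difference of the longest element of $S_I$\\
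$\sigma^m_v$ & The polynomial $\fkS_v(x;-x_{m+1},-x_{m+2},\dots)$\\
$U$, $V$ & One pass of bubble sort to the right and to the left
\end{tabular}
\end{center}

\end{document}
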